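\documentclass[twocolumn,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\Large\bf Pair statistics and no-signaling fix the correlations\\
in experiments with moving polarizers, for every timing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Relativistic nonlocality (RNL) predicts a departure from quantum
mechanics when two photons undergo 2 {\em non-before} impacts. In this
article the correlations for this timing, and for every other, are
derived from two premises: quantum statistics for {\em pairs} of
stations with ordinary timing, and the impossibility of signaling. For
any finite-dimensional state of $N$ particles, any finite list of
measurements and any $\epsilon>0$, a heralded preparation is given in
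which these premises force the $N$-particle probabilities to lie within
$\epsilon$ of the quantum ones. No locality condition is assumed. Two
auxiliary stations are used, and for two polarizers one is proved to be
insufficient. With only three stations in all, the premises can still
force an almost perfect score in the magic square game.\\

{\em Keywords:} relativistic nonlocality, 2 {\em non-before} impacts,
hidden influences, no-signaling, two-party marginals.
\end{abstract}

\section{Introduction}

In quantum mechanics (QM) the joint probabilities of distant
measurements depend on the state and on the settings. The order of the
measurements and the motion of the devices play no role. Relativistic
nonlocality (RNL), later called multisimultaneity, gives up this
feature \cite{ss97}. It keeps the quantum probabilities for two
particles when one impact precedes the other in the rest frames of both
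beam-splitters, and uses different rules otherwise. For 2
{\em non-before} impacts Suarez \cite{s97} derived, for maximally
entangled pairs, the correlation coefficient
\begin{equation}
E(a_1,a_2)=E(b_1,b_2)E(a_1,b_2)E(b_1,a_2).
\label{eq:rnl}
\end{equation}
Experiments with acousto-optic beam-splitters found no change of the
correlations with the timing \cite{szgs02}. Eq.~(\ref{eq:rnl}) rests on
a particular postulate, however, and one may ask which rules are
possible at all.

Scarani and Gisin \cite{sg02} proposed to constrain such rules by adding
particles and forbidding signaling. Coretti, H\"anggi and Wolf
\cite{chw11} found two pair correlations that force a third to be
nonlocal, without a quantum realization. Bancal et al.\ \cite{ban12}
proved, with a quantum state of four parties, that influences of finite
speed lead to signaling. Barnea et al.\ \cite{bar13} did the same with
three parties and pair statistics, Scarani et al.\ \cite{sbsg14} applied
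the argument to multisimultaneity, and Li et al.\ \cite{li26} recently
found much more robust witnesses with cluster states. The theorems in
\cite{ban12,bar13,sbsg14,li26} suppose that the critical pair is Bell
local, given the earlier events, and reach a contradiction for
particular states. They do not say what the correlation has to be.
Moreover, locality is not a natural hypothesis for 2 {\em non-before}
impacts, where each particle may use both settings.

In this article we determine the correlation. We show that quantum
{\em pair} statistics and no-signaling force the quantum joint
probabilities, to any accuracy, for a suitable preparation of any state
of any number of particles. The joint probabilities are not assumed to
come from a quantum state. This distinguishes the result from network
self-testing \cite{sup23} and from the transitivity of nonlocality for
quantum states \cite{chen24}.

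The construction combines known tools. The state is prepared by
entanglement swapping \cite{zzhe93} in a star network, as in
\cite{sup23}. The swapping is made so rare that it hardly disturbs the
other runs, in the manner of a gentle measurement \cite{win99}. One
further pair acts as a filter. It uses the zero probabilities of Hardy's
argument \cite{har93}, produced with the reciprocal vectors of
unambiguous state discrimination \cite{che98}.

\section{Basic notions and principles}

There are $N$ analyzers $BS_1,\dots,BS_N$, which may move, and two
auxiliary stations: a {\em herald} $H$ and a {\em filter} $F$. Each
station chooses its setting freely and records an outcome in every run.

\subsection{Timings}

Following \cite{s97}, the impact at $BS_i$ in a two-particle experiment
is a {\em before} event $b_i$ if it precedes the other impact in the
rest frame of $BS_i$, and a {\em non-before} event $a_i$ otherwise. (In
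\cite{s97} impacts that leave the prepared sub-ensembles distinguishable
also count as {\em before}. This will not matter here.)

We require only that the impact at $H$ precede the impact at each other
station, in the rest frames of both. The timing among the analyzers is
arbitrary. It is held fixed, and $P$ denotes the probabilities that the
theory under study predicts for it.

\subsection{The two premises}

{\em Principle A}: if only $H$ and one other station measure, with $H$
first in both rest frames, their joint probabilities are those of QM.

\medskip

{\em Principle B}: the joint distribution of the outcomes of the
remaining stations does not depend on the setting of a given station,
nor on whether that station measures.

\medskip

Principle A is the rule of \cite{s97} for 1 {\em before} and 1
{\em non-before} impact. We apply it to stations, one of which makes a
generalized measurement on all the particles it receives. Principle B is
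the ban on communication without an observable connection, which is
written in \cite{s97} for single detections. We use it for joint records,
as in \cite{ban12}. In the geometry of Section 5, any violation of it is
a superluminal signal.

\medskip

{\em Definition 1}: $P$ has {\em quantum pair statistics} if, for all
settings of all stations, its marginals on $(H,F)$ and on each
$(H,BS_i)$ are those of QM.

\medskip

{\em Definition 2}: $\Delta_H$ is the largest change that $H$ can cause,
by changing its setting alone, in the probability of an event formed
from the outcomes of the other stations. $\Delta_F$ is defined likewise.

\medskip

Principle B gives $\Delta_H=\Delta_F=0$. It also allows us to switch off
the stations outside a given pair, one at a time, without changing the
marginal of that pair. So Principles A and B together imply quantum pair
statistics.

\subsection{The heralded preparation}

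Let $\rho$ be a state of $N$ particles, of total dimension $d$. A
{\em test} is a choice of one setting for each analyzer. We fix a list
of tests $t=1,\dots,m$, with $m\ge2$; it may contain all combinations of
finitely many local settings. In test $t$ the outcome
$r=(r_1,\dots,r_N)$ has the projector
\[
\Pi_{t,r}=\Pi^{(1)}_{t,r_1}\otimes\dots\otimes\Pi^{(N)}_{t,r_N}.
\]
Generalized measurements are covered by including local ancillas in
$\rho$. We also fix two numbers $\gamma,\eta\in(0,1)$.

\medskip

{\em The sources}. Each analyzer shares a maximally entangled pair with
$H$. The product $\ket\Phi$ of these pairs satisfies
\begin{equation}
\begin{split}
&(X^T\otimes1)\ket\Phi=(1\otimes X)\ket\Phi,\\
&\bra\Phi X^T\otimes Y\ket\Phi=\tr(XY)/d,
\end{split}
\label{eq:phi}
\end{equation}
where the first factor belongs to $H$. One more pair, of local dimension
$m$, is shared by $H$ and $F$. Put
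\begin{align*}
&\ket u=m^{-1/2}\textstyle\sum_t\ket t,\qquad U=\ket u\bra u,\\
&W=1-U+wU,\\
&w=\sqrt{\gamma/[(1-\gamma)(m-1)]}.
\end{align*}
The state of this pair is
\begin{equation}
\ket\chi=\frac{1}{\sqrt{m-1+w^2}}\sum_t\ket t_H\otimes W\ket t_F,
\end{equation}
and the total state is $\ket\Psi=\ket\chi\ket\Phi$.

\medskip

{\em The filter}. With setting $t$, station $F$ measures the projector
onto
\[
\ket{v_t}=W^{-1}\ket t\big/\|W^{-1}\ket t\|.
\]
The positive outcome is called a {\em click}. We have
\[
\|W^{-1}\ket t\|^2=\frac{m-1}{m}+\frac1{mw^2}=\frac1{mw^2(1-\gamma)},
\]
and $\bra{v_t}W\ket{t'}=0$ for $t'\ne t$. It follows that
\begin{align}
&\langle v_t|u\rangle=\sqrt{1-\gamma},\label{eq:f1}\\
&{}_F\langle v_t|\chi\rangle=\sqrt{m\kappa(1-\gamma)}\,\ket t_H,
\label{eq:f2}\\
&(U\otimes1)\ket\chi=\sqrt\kappa\,\ket u\ket u,\label{eq:f3}
\end{align}
where $\kappa=w^2/(m-1+w^2)$, that is,
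\begin{equation}
\kappa=\frac{\gamma}{(1-\gamma)(m-1)^2+\gamma}\ge\frac\gamma{(m-1)^2}.
\label{eq:kappa}
\end{equation}

\medskip

{\em The herald}. Station $H$ has two settings, $y=0,1$. With $y=0$ it
measures the projectors
\[
Q_{t,s}=\ket t\bra t\otimes\Pi_{t,s}^T .
\]
The outcome $(t,s)$ names a test and predicts its result. With $y=1$
there is one additional outcome, written $\star$. The effects are
\begin{equation}
\begin{array}{ll}
\Gamma=\eta\,U\otimes\rho^T&\mbox{for }\star,\\[1mm]
\sqrt{1-\Gamma}\,Q_{t,s}\sqrt{1-\Gamma}&\mbox{for }(t,s).
\end{array}
\label{eq:povm}
\end{equation}
They are positive and sum to the identity. By (\ref{eq:phi}) and
(\ref{eq:f3}), QM gives $\star$ the probability
\begin{equation}
h=\eta\kappa/d,
\label{eq:h}
\end{equation}
and after this outcome the analyzers' particles are exactly in the state
$\rho$.

\section{Theorems}

We first bound a joint probability of all the analyzers by probabilities
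of pairs. Then we evaluate the bound for the above preparation.

Fix a test $t$ and a set $S$ of outcomes $r$. Set the analyzers to test
$t$ and the filter to $t$, and write $P_y$ for the probabilities when
$H$ has setting $y$. Consider the following events:
\begin{itemize}
\item[$O$:] the analyzers' outcome $r$ lies in $S$;
\item[$C$:] $F$ clicks;
\item[$G$:] $H$ obtains $(t,s)$ with $s\in S$;
\item[$M_0$:] $F$ clicks and $H$ obtains $(t',s)$ with $t'\ne t$;
\item[$M_i$:] $H$ obtains $(t,s)$ and $r_i\ne s_i$ ($1\le i\le N$).
\end{itemize}

\begin{thm}\label{th:ineq}
For arbitrary probability distributions $P_0$ and $P_1$,
\begin{equation}
\begin{split}
&P_1(\star,O)+\Delta_H\ \ge\ P_0(C,G)-P_1(C,G)\\
&\qquad\quad-\sum_{i=1}^NP_0(M_i)-\sum_{i=0}^NP_1(M_i).
\end{split}
\label{eq:ineq}
\end{equation}
Each term on the right involves only $H$ and one other station.
\end{thm}

{\em Proof}: If $G$ occurs and none of $M_1,\dots,M_N$ does, then
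$r=s\in S$. Hence
\[
P_0(C,O)\ge P_0(C,G)-\sum_{i=1}^NP_0(M_i).
\]
Suppose next that $C$ and $O$ occur, that the outcome of $H$ is not
$\star$, and that none of $M_0,\dots,M_N$ occurs. Then $H$ has obtained
$(t,r)$, so $G$ occurs. Hence
\[
P_1(C,O)\le P_1(\star,O)+P_1(C,G)+\sum_{i=0}^NP_1(M_i).
\]
Finally, $C$ and $O$ do not involve the outcome of $H$, so that
$P_0(C,O)\le P_1(C,O)+\Delta_H$. The three inequalities give
(\ref{eq:ineq}). q.e.d.

\begin{thm}\label{th:main}
Let $0<\epsilon<1$, and take $\gamma=\epsilon/2$ and
$\eta=\epsilon/(2N)$. If $P$ has quantum pair statistics, then for $y=1$
the outcome $\star$ has probability
\begin{equation}
h\ge\frac{\epsilon^2}{4Nd(m-1)^2}.
\label{eq:rate}
\end{equation}
Moreover, for every test $t$ performed by the analyzers and every
setting $t'$ of the filter,
\begin{equation}
\begin{split}
&\frac12\sum_r\big|P(r|\star,t,t')-\tr(\rho\,\Pi_{t,r})\big|\\
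&\qquad\qquad\le\epsilon+\frac{\Delta_H+\Delta_F}{h}.
\end{split}
\label{eq:main}
\end{equation}
Under Principles A and B the left side is therefore at most $\epsilon$,
whatever the timing of the analyzers.
\end{thm}

{\em Proof}: Eq.~(\ref{eq:rate}) follows from (\ref{eq:kappa}) and
(\ref{eq:h}). For (\ref{eq:main}) take first $t'=t$. By hypothesis, the
right side of (\ref{eq:ineq}) may be calculated in QM. Put
\[
\ell=1-\sqrt{1-\eta\rho},\qquad\Lambda=U\otimes\ell^T,
\]
so that $\sqrt{1-\Gamma}=1-\Lambda$. Since $0\le1-\sqrt{1-z}\le z$ on
$[0,1]$, we have
\begin{equation}
2\ell-\ell^2=\eta\rho,\qquad\tr\ell^2\le\eta^2 .
\label{eq:ell}
\end{equation}
By (\ref{eq:povm}), a probability for $y=1$ that does not involve
$\star$ is obtained from the one for $y=0$ by replacing $\ket\Psi$ with
$(1-\Lambda)\ket\Psi$. Eqs.~(\ref{eq:f1})--(\ref{eq:f3}) give
\begin{equation}
\Lambda\ket\Psi=\sqrt\kappa\,\ket u\ket u\otimes\ell^T\ket\Phi
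\label{eq:lam}
\end{equation}
and
\begin{equation}
\begin{split}
&{}_F\bra{v_t}(1-\Lambda)\ket\Psi\\
&\ =\sqrt{\kappa(1-\gamma)}\,
\Big(\sqrt m\,\ket t\ket\Phi-\ket u\,\ell^T\ket\Phi\Big).
\end{split}
\label{eq:click}
\end{equation}

We begin with the first two terms of the bound. Let
$\Pi=\sum_{s\in S}\Pi_{t,s}$ and $q=\tr(\rho\Pi)$. Apply
$\ket t\bra t\otimes\Pi^T$ to ${}_F\langle v_t|\Psi\rangle$ and to
(\ref{eq:click}). With $\langle t|u\rangle=m^{-1/2}$, the squared norms
are
\begin{align*}
P_0(C,G)&=\frac{m\kappa(1-\gamma)}d\,\tr\Pi,\\
P_1(C,G)&=\frac{m\kappa(1-\gamma)}d\,\tr\big[\Pi(1-\ell/m)^2\big].
\end{align*}
By (\ref{eq:ell}) and (\ref{eq:h}), their difference is
\begin{equation}
\frac{\kappa(1-\gamma)}d\tr\big[\Pi(2\ell-\ell^2/m)\big]
\ge h(1-\gamma)q.
\label{eq:diff}
\end{equation}

We turn to the events $M_i$. The components of (\ref{eq:click}) along
the $m-1$ basis vectors other than $\ket t$ give
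\begin{equation}
P_1(M_0)=\frac{\kappa(1-\gamma)}{d}\,\frac{m-1}m\,\tr\ell^2 .
\label{eq:m0}
\end{equation}
For $i\ge1$ the event $M_i$ corresponds to the projector
\[
J_i=\sum_sQ_{t,s}\otimes\big(1-\Pi^{(i)}_{t,s_i}\big).
\]
By (\ref{eq:phi}), $J_i\ket\Psi=0$. Thus $P_0(M_i)=0$ and
$P_1(M_i)=\|J_i\Lambda\ket\Psi\|^2$. As $J_i\le\ket t\bra t_H\otimes1$,
Eq.~(\ref{eq:lam}) yields
\begin{equation}
P_1(M_i)\le\frac\kappa{md}\,\tr\ell^2 .
\label{eq:mi}
\end{equation}
Adding up, and using $m-1+N\le mN$,
\begin{equation}
\sum_{i=0}^NP_1(M_i)\le\frac{N\kappa\eta^2}d=N\eta h .
\label{eq:sum}
\end{equation}

Now insert (\ref{eq:diff}) and (\ref{eq:sum}) in (\ref{eq:ineq}) and
divide by $h$. Since $q\le1$,
\begin{equation}
P(r\in S|\star,t,t)\ge q-\gamma-N\eta-\Delta_H/h .
\label{eq:oneside}
\end{equation}
Here $\gamma+N\eta=\epsilon$. Changing the filter setting to $t'$ leaves
$h$ unchanged and alters $P_1(\star,O)$ by at most $\Delta_F$. Finally,
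the left side of (\ref{eq:main}) equals the maximum over $S$ of
$q-P(r\in S|\star,t,t')$. q.e.d.\\

Notice how the proof works. Among the runs with a click, nearly all
those without $\star$ have their result predicted by $H$. So a deviation
in the heralded runs cannot be compensated in the other runs, and it
reveals the setting of $H$. The heralded weight is of order $\eta$,
whereas the weight of the wrong predictions is of order $\eta^2$.

\begin{cor}\label{cor:exact}
Suppose a theory obeys Principles A and B, and that its rule for the
analyzers depends only on the prepared state, the measurements and the
timing. Then the rule is exactly that of QM, for all finite-dimensional
states and all timings.
\end{cor}

{\em Proof}: Include the given measurement in the list of tests. The
heralded state is $\rho$ for every $\epsilon$, so the left side of
(\ref{eq:main}) does not depend on $\epsilon$. Let $\epsilon\to0$.
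q.e.d.\\

For some experiments the filter can be placed inside an analyzer.
Recall the magic square game \cite{magic}. There are two-qubit
observables $O_{jt}$ ($j,t=1,2,3$) with values $\pm1$. Those in a row
commute and have product $+1$; those in a column commute and have
product $-1$. One player outputs values for a row $j$, the other for a
column $t$, each respecting these products. They win if they agree on the
entry $(j,t)$. With uniform settings, Bell local players win with
probability at most $8/9$.

\begin{thm}\label{th:three}
For every $0<\epsilon<1$ there is an experiment with only three
stations, $H$, $BS_1$ and $BS_2$, with the following property. If the
marginals on $(H,BS_1)$ and $(H,BS_2)$ are quantum and $\Delta_H=0$,
then, given an outcome $\star$ of probability at least $\epsilon^2/512$,
the analyzers win the magic square game with probability at least
$1-\epsilon$ for each pair of settings.
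\end{thm}

{\em Proof}: Use the preparation of Section 2.3 with $N=2$, $m=3$,
$d=16$, $\gamma=\epsilon/2$ and $\eta=\epsilon/4$. Let $\rho$ be the
maximally entangled state, for which
$\tr(\rho\,O_{jt}\otimes O_{jt}^T)=1$. In the definition of $H$, let
$\Pi_{t,s}$ be the joint eigenprojectors of column $t$ on the first
particle and of the transposed column $t$ on the second.

With setting $j$, $BS_1$ measures row $j$. Station $BS_2$ receives the
filter particle as well. With setting $t$ it measures the transposed
column $t$ and makes the filter measurement $t$.

Fix $(j,t)$. In the events $O$, $G$, $M_1$ and $M_2$, retain only the
entry $(j,t)$ of each $r_i$ and $s_i$, and let $S$ be agreement of the
two entries. Theorem \ref{th:ineq} applies to these reduced outcomes.
Since $O_{jt}$ belongs to both row $j$ and column $t$, we still have
$J_i\ket\Psi=0$ and $J_i\le\ket t\bra t_H\otimes1$. The calculation
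leading to (\ref{eq:oneside}) is thus unchanged, with
$\Pi=(1+O_{jt}\otimes O_{jt}^T)/2$ and $q=1$. It uses only the two stated
marginals and $\Delta_H$. The rate follows from (\ref{eq:rate}).
q.e.d.\\

The hypothesis on pairs in Theorem \ref{th:main} cannot be weakened to
one on single stations, since the product of the single-station
distributions is always no-signaling. The next theorem shows that the
filter cannot simply be omitted either. We use the photon state
\begin{equation}
\ket\phi=\big(\ket{HH}-\ket{VV}\big)/\sqrt2
\label{eq:bell}
\end{equation}
of \cite{s97}, where the letters denote polarizations. For polarizer
angles $\alpha,\beta$ and outcomes $\pm1$, QM gives unbiased outcomes
with correlation coefficient $\cos2(\alpha+\beta)$.

\begin{thm}\label{th:nogo}
Let $BS_1$ and $BS_2$ each measure only the polarization of one photon,
with $\alpha\in\{0,45^\circ\}$ and $\beta\in\{\pm22.5^\circ\}$. Let there
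be a single auxiliary station $H$, with any joint state and any
measurements with finitely many outcomes. Suppose one outcome $\star$ of
one setting heralds $\ket\phi$. Then there is a no-signaling $P$ with
quantum marginals on $(H,BS_1)$ and $(H,BS_2)$ whose heralded correlation
coefficient differs from the quantum one by $1/25$ for one pair of
angles.
\end{thm}

{\em Proof}: Fix a pair of angles. For each setting $y$ and outcome $k$
of $H$, let $p_{r_1r_2}$ be the quantum probability of $(k,r_1,r_2)$. We
add $\lambda_{k,y}\,r_1r_2/4$ to this table, and leave the tables of the
other pairs of angles as they are. The marginals on $(H,BS_i)$ do not
change. The result is no-signaling if $\sum_k\lambda_{k,y}$ is the same
for all $y$. It is nonnegative if
\begin{equation}
\begin{split}
&-4\min(p_{++},p_{--})\le\lambda_{k,y}\\
&\qquad\qquad\le4\min(p_{+-},p_{-+}).
\end{split}
\label{eq:int}
\end{equation}
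Let $\star$ belong to the setting $y^*$ and have probability $h>0$, and
put $g=1-h$. We need $\lambda_{\star,y^*}=\pm h/25$. Both signs satisfy
(\ref{eq:int}), because all heralded entries are at least
$h(1-1/\sqrt2)/4$.

{\em Case 1}: $g\ge0.55\,h$. The length of the interval (\ref{eq:int})
is four times the smallest row or column sum of the table. It therefore
equals $2p_k(1-\mu)$, where $p_k$ is the probability of $k$ and $\mu$ is
the larger modulus of the two conditional mean outcomes. On each side
the two observables have orthogonal Bloch vectors. So for each $k$ some
pair of angles has $\mu\le1/\sqrt2$.

Sum over the outcomes $k\ne\star$ of $y^*$. For one of the four pairs of
angles, the total length is at least $(2-\sqrt2)g/4$. Each interval
contains $0$. Hence, with one of the two signs,
$\sum_{k\ne\star}\lambda_{k,y^*}$ can take any modulus up to
$(2-\sqrt2)g/8>h/25$. Give it modulus $h/25$, give $\lambda_{\star,y^*}$
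the opposite value, and take $\lambda_{k,y}=0$ for $y\ne y^*$.

{\em Case 2}: $g<0.55\,h$. Take $\alpha=0$ and $\beta=22.5^\circ$, and
let $\ket{e_\pm}$ be the product vectors of the outcomes $(+,+)$ and
$(-,-)$. The unconditional state of the photons is
$\rho_{12}=h\ket\phi\bra\phi+\rho'$, with $\rho'\ge0$ and $\tr\rho'=g$.
Therefore
\[
|\bra{e_+}\rho_{12}\ket{e_-}|\ge\frac{1+1/\sqrt2}4\,h-\frac g2>0.15\,h .
\]
Each setting $y$ splits $\rho_{12}$ into positive operators labeled by
$k$, so the left side is at most $\sum_k\sqrt{p_{++}p_{--}}$. Also
$\sum_k\max(p_{++},p_{--})\le1<1.55\,h$. The Cauchy--Schwarz inequality
now gives
\[
4\sum_k\min(p_{++},p_{--})\ge\frac{4(0.15)^2}{1.55}\,h>\frac h{25}.
\]
So for every $y\ne y^*$ we can satisfy (\ref{eq:int}) with
$\sum_k\lambda_{k,y}=-h/25$. For $y^*$ take $\lambda_{\star,y^*}=-h/25$
and all other coefficients zero. q.e.d.

\section{Predictions: What remains of the conflict between RNL and QM}

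Let the heralded state be (\ref{eq:bell}). For 2 {\em non-before}
impacts, Eq.~(\ref{eq:rnl}) leads in \cite{s97} to
\begin{equation}
E(a_1,a_2)=\cos2\alpha\,\cos2\beta\,\cos^22(\alpha+\beta).
\label{eq:old}
\end{equation}
Under Principles A and B, Theorem \ref{th:main} gives instead
\begin{equation}
\big|E(a_1,a_2)-\cos2(\alpha+\beta)\big|\le2\epsilon
\label{eq:new}
\end{equation}
for all pairs of angles in the chosen list. The same bound holds for
$E(b_1,b_2)$.

The product rule cannot be saved by assigning another value of
$E(b_1,b_2)$ to the heralded preparation. At $\alpha+\beta=30^\circ$ it
gives $|E(a_1,a_2)|\le1/4$ in any case, while (\ref{eq:new}) demands a
value near $1/2$. By Corollary \ref{cor:exact} every replacement
depending on state, settings and timing fails as well. This includes
rules that stay nonlocal, rules that exceed the quantum correlations,
and rules that alter only the highest-order correlation of $N$
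particles.

If a theory keeps quantum pair statistics and insists on (\ref{eq:old}),
we can bound the resulting signal. Take $m=2$, so that the sources are
three pairs of qubits. Let one test be $\alpha=-\beta=45^\circ$, and let
$S$ be the set $r_1=r_2$. Choose $\gamma=1/4$ and $\eta=9/25$. Then
$\kappa=1/4$, $\ell=\rho/5$ and $h=72/3200$. By the left side of
(\ref{eq:diff}), together with (\ref{eq:m0}) and (\ref{eq:mi}), the right
side of (\ref{eq:ineq}) is at least
\[
\frac{57-3-4-4}{3200}=\frac{46}{3200}.
\]
Eq.~(\ref{eq:old}) gives $E=0$, and so $P_1(\star,O)=36/3200$. Hence
$\Delta_H\ge1/320$.

The two-photon model of \cite{s97} does not signal when taken alone. The
conflict appears once its rule is required to hold for heralded pairs
too. For a theory whose predictions depend on the way a state was
prepared, our conclusion concerns the preparation of Section 2.3.

\section{Towards an experiment with moving polarizers}

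It remains to check that the required order of the impacts is compatible
with a relativistic justification of Principle B. Place the $N+2$
stations at the vertices of a regular polygon inscribed in a circle of
radius $R$. The analyzers move with speeds at most $V$ and act at
laboratory time $0$. Stations $H$ and $F$ are at rest and act at times
$-2\tau$ and $-\tau$. Each station makes its choice when it acts. Suppose
that
\begin{equation}
\frac{2RV}{c^2}<\tau<\frac Rc\Big(1-\cos\frac\pi{N+2}\Big).
\label{eq:geo}
\end{equation}
By the Lorentz transformation, the first inequality makes $H$ and $F$
earlier than each analyzer in that analyzer's rest frame.

Now consider the point of the circle opposite a given station. Light
from that station reaches it no earlier than $2R/c-2\tau$. The records
of all the other stations can reach it by the time
$(2R/c)\cos[\pi/(N+2)]$, which is earlier by the second inequality. Any
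violation of Principle B can therefore be read outside the future light
cone of the sender.

For $N=2$, condition (\ref{eq:geo}) can be met for every $V\le0.14\,c$.
The two impacts are {\em non-before} if the polarizers approach each
other, and {\em before} if they recede. They must be synchronized to
within $VL/c^2$, where $L$ is their distance, as in \cite{s97}.

The result is one of principle. Station $H$ has to perform a joint
generalized measurement, the heralding rate is of order $\epsilon^2$, and
errors in the $2N+3$ pair probabilities of (\ref{eq:ineq}) must be small
compared with $h$. For the narrower task of excluding locality in the
laboratory, the witnesses of \cite{li26} are far more tolerant of noise.
We also leave open whether pair statistics can force the quantum
probabilities exactly in one finite experiment.

In conclusion, the rule for 2 {\em non-before} impacts cannot be
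postulated independently of the rule for ordinary timings. Once pairs
of stations with ordinary timing obey QM and signaling is excluded, the
only rule in terms of state, settings and timing is the quantum one, for
any number of particles.

\end{document}
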